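# Nearly optimal convolutional networks for quantum many-body ground states of bosons on a chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an error bound, uniform in the system size, for convolutional neural-network wave functions of the one-dimensional Bose–Hubbard model. At any repulsion and any filling with finite compressibility, a network with receptive field $R$ and polynomially many weights gives the ground-state energy per site with error $O(\ln^4R/R^2)$. This covers almost every chemical potential and requires no energy gap. The weights can be computed in randomized polynomial time. One set of weights serves all sufficiently long chains and an extensive range of atom numbers. For hard-core bosons, every network with receptive field $R$ has an error of at least a constant times $R^{-2}$, so the exponent is optimal.

## 1. Introduction

Artificial neural networks have become a standard class of variational wave functions since the work of Carleo and Troyer [1]. Feedforward networks were applied to the Bose–Hubbard model in Ref. [2]. Saito and Kato [3] then found numerically that convolutional networks outperform fully-connected ones on a chain, and that one network can describe several atom numbers. However, the error per particle of their trained networks appeared to grow exponentially with the chain length. Later architectures have reached higher accuracy and larger lattices [4,5], and scaling laws have been studied empirically [6]. These calculations do not determine how the attainable error depends on the network in the thermodynamic limit.

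Rigorous results are more limited, particularly for gapless systems. Yang et al. [7] constructed networks by truncating conditional probabilities, under the hypothesis that conditional correlations decay exponentially. Size-independent matrix product approximations are efficient for gapped chains, whereas the general construction for error $\varepsilon$ per site has a bond dimension exponential in $1/\varepsilon$ [8,9]. For a convolutional network, the corresponding general construction cuts the chain into independent pieces of length $R$ and has error $O(1/R)$.

Another line of work uses polynomials without zeros in a half-plane. The Lee–Yang property of ferromagnetic spin models [10] and the stability of exclusion processes [11] have been developed into a theory of stability-preserving evolutions, with algorithms for ground-state energies [12,13]. Chen and Liu [14] recently obtained a polynomial-time counting algorithm that applies to such models. These results help to evaluate amplitudes, but they do not bound the range over which a network must look.

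In the present paper, we determine this range for the model and architecture of Ref. [3]. At finite compressibility, error $\varepsilon$ per site is reached with a receptive field $\varepsilon^{-1/2}$, up to logarithms, and with polynomially many weights in $1/\varepsilon$. For hard-core bosons, a receptive field of order $\varepsilon^{-1/2}$ is also necessary. To our knowledge, no size-independent rate better than $1/R$ has been proved for these networks in the superfluid phase at finite repulsion.

The network imitates the occupation statistics of a thermal state at temperature $T\sim\ln R/R$. We show that the excess energy of this state is of order $T^2$, up to logarithms, and that its occupations are nearly a Markov chain with memory $R$. A Markov length proportional to $1/T$ is known for the quantum conditional mutual information of Gibbs states [15]. We need a different statement, in which the intervening sites are measured and the outer sites are traced out.

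Section 2 defines the network and constructs its weights. Section 3 states and proves the error bounds, and Section 4 gives the conclusions. No numerical calculations are used.

## 2. Method

### 2.1 Network architecture

The input is a configuration $\boldsymbol n=(n_1,\dots,n_M)$ on a ring. As in Ref. [3], we use convolution layers of unit stride followed by a linear readout:

$$
u^{(1)}_{x,k}=\sum_{r=0}^{F_1-1}W^{(1)}_{rk}n_{x-r}+b^{(1)}_k,\qquad
u^{(l)}_{x,k}=\sum_{r=0}^{F_l-1}\sum_{k'}W^{(l)}_{rkk'}\tanh u^{(l-1)}_{x-r,k'}+b^{(l)}_k,
$$

$$
\ln\psi(\boldsymbol n)=\sum_{x,k}V_{x,k}\tanh u^{(L-1)}_{x,k}.
$$

The receptive field is $R=1+\sum_l(F_l-1)$. Whatever the depth and number of channels, the wave function has the form

$$
\ln\psi(\boldsymbol n)=\sum_x f_x(n_{x-R+1},\dots,n_x). \tag{1}
$$

Our readout weights will be periodic in $x$, so the number of independent weights does not depend on $M$.

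We allow an occupation cutoff $K$, setting $\psi=0$ if some $n_x>K$. On any given ring, this is a limit of networks without a cutoff: one extra channel detects $n_x>K$, and its readout weight tends to $-\infty$.

### 2.2 Quantum many-body states

In units of the hopping coefficient, the Hamiltonian is

$$
H=-\sum_x(a_x^\dagger a_{x+1}+\mathrm{h.c.})+\frac U2\sum_xn_x(n_x-1),\qquad 0<U\le\infty,
$$

where $U=\infty$ means hard-core bosons. In the $N$-particle sector, let $E_0(M,N)$ be the ground-state energy and $E_\psi(M,N)$ the variational energy of $\psi$. The ground-state pressure

$$
p(\mu)=\lim_{M\to\infty}M^{-1}\max_N\,[\mu N-E_0(M,N)]
$$

is convex. Fix a filling $\rho>0$, with $\rho<1$ if $U=\infty$, and choose $\mu$ such that $\rho$ is a subgradient of $p$ at $\mu$. Define

$$
e=\mu\rho-p(\mu),\qquad \Omega(\delta)=p(\mu+\delta)+p(\mu-\delta)-2p(\mu).
$$

The function $\Omega$ is nondecreasing for $\delta\ge0$. Below, $C$ denotes constants that depend only on $U,\mu,\rho$, and $R$ is assumed to exceed such a constant.

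We use an auxiliary open block with

$$
\ell=R^2\ \text{sites},\qquad K=R^4\quad(K=1\text{ if }U=\infty),\qquad Q=\ell K.
$$

Each site consists of $K$ qubits, and $|n_x\rangle$ is their symmetric state with $n_x$ excitations. Let $\Pi$ project onto the states that are symmetric at every site, and put $b_x=K^{-1/2}\sum_{i\in x}\sigma_i^-$. Then

$$
b|n\rangle=\sqrt{n\,[1-(n-1)/K]}\,|n-1\rangle,\qquad [b,b^\dagger]=1-2n/K.
$$

The block Hamiltonian $H_B$ acts on the range of $\Pi$. It is the open-chain Hamiltonian with $a$ replaced by $b$, and has no interaction term if $K=1$. Its norm is at most $\Lambda=CR^{10}$.

The matrix elements of $b$ lie between zero and those of $a$. Hence, **for a nonnegative wave function with cutoff $K$, the true open-chain energy is at most the expectation of $H_B$.**

Let $\hat N$ be the number operator and $E_B(\lambda)$ the lowest eigenvalue of $H_B-\lambda\hat N$.

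**Lemma 1.**

(a) $E_B(\lambda)\ge-\ell p(\lambda)$ for every $\lambda$.

(b) $E_B(\lambda)\le-\ell p(\lambda)+C$ for $|\lambda|\le C$.

(c) $E_0(M,N)\ge\mu N-Mp(\mu)-C$.

*Proof.* Tile a long ring with ground states of a true open chain of length $\ell$, each with a definite particle number. Hopping between tiles has zero expectation, so the open-chain ground energy of $H-\lambda\hat N$ is at least $-\ell p(\lambda)$. The ground state of $H_B-\lambda\hat N$ can be chosen nonnegative, which gives (a).

Next, take a translation-invariant, possibly mixed, ground state of $H-\lambda\hat N$ on a ring. Comparison with the vacuum gives $\frac U2\langle n(n-1)\rangle\le(2+\lambda)\langle n\rangle$, so $\langle n^2\rangle\le C$. Removing one bond therefore changes the energy by at most $C$. At $\lambda=\mu$, the tiling bound for length $M$ now gives (c).

Restrict this state to $\ell$ consecutive sites and let $M\to\infty$. Its open-chain energy is at most $-\ell p(\lambda)+C$. This proves (b) for $U=\infty$.

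For finite $U$, project onto $n_x\le K$ and replace $a$ by $b$. The discarded weight is $O(\ell/K^2)$ by Chebyshev's inequality. By Cauchy–Schwarz and $\langle n^2\rangle\le C$, the projection changes each bond energy by $O(\sqrt\ell/K)$, and the replacement changes it by $O(1/K)$. The on-site terms are bounded below, so their increase and the effect of normalization total $O(\ell^2/K^2)$. Since $K=\ell^2$, all these corrections sum to $O(1)$. ∎

### 2.3 Stable operators

A polynomial is *stable* if it has no zeros with all variables in the open upper half-plane. We also count the zero polynomial as stable. We use the following known facts.

- **(S1)** Stability is preserved by products, limits of bounded degree, setting a variable to a real value, and nonnegative linear combinations of first derivatives [16].
- **(S2)** A real stable polynomial $G$ of degree at most one in each variable satisfies $\partial_iG\,\partial_jG\ge G\,\partial_i\partial_jG$ at all real points [17].
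- **(S3)** A nonzero homogeneous stable polynomial with nonnegative coefficients is log-concave on the positive orthant [18].

We call an operator $X$ on qubits stable if its symbol

$$
G_X(z,w)=\sum_{s,t}\langle s|X|t\rangle\prod_i z_i^{s_i}w_i^{1-t_i}
$$

is stable. Joining an output variable $z$ to an input variable $w$ amounts to applying $\partial_z+\partial_w$ and setting $z=w=0$. By (S1), products and partial traces of stable operators are therefore stable. So are the operators obtained by fixing the input and output values of a qubit.

Two kinds of gates are needed. For $t\ge0$, the hopping gate $1+t\sigma_j^+\sigma_i^-$ has symbol

$$
(z_i+w_i)(z_j+w_j)+t z_jw_j .
$$

A zero would require $(z_i+w_i)(z_j^{-1}+w_j^{-1})=-t$. This is impossible because the two factors lie in opposite open half-planes.

For $0<q\le1$ and $y>0$, the on-site gate $\Pi_xq^{n^2}y^n$ has symbol

$$
\sum_k\binom Kk^{-1}q^{k^2}y^k\,e_k(z)\,e_{K-k}(w),
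$$

where $e_k$ is the elementary symmetric polynomial. By the Grace–Walsh–Szegő theorem [16], this is stable if $\sum_k\binom Kkq^{k^2}y^kz^k$ has only negative zeros. That follows from Laguerre's theorem that multiplying the coefficients by $q^{k^2}$ preserves real-rootedness [19].

The Trotter formula now shows that

$$
A_\tau(\lambda)=\Pi\,e^{-\tau(H_B-\lambda\hat N)}
$$

is stable for all $\tau\ge0$ and real $\lambda$. This is an instance of the stability-preserving evolutions of Refs. [10–13].

### 2.4 Determination of the network parameters

Set

$$
\gamma=R^{-c_1},\qquad \beta=\frac{R}{C_1\ln R}\ge1 .
$$

Here $c_1$ is a sufficiently large absolute constant, and $C_1$ is fixed in Sec. 3.3. Let $\omega\propto A_\beta(\lambda)$ be the Gibbs state, with energy $u=\langle H_B\rangle$, entropy $S$, and occupation distribution $P(\boldsymbol n)=\langle\boldsymbol n|\omega|\boldsymbol n\rangle$. We choose $\lambda$ so that

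$$
|\lambda|\le C,\qquad |\langle\hat N\rangle-\rho\ell|\le\gamma. \tag{2}
$$

Such a choice exists. Indeed, if $\langle\hat N\rangle=\rho\ell$, then $u\ge-2\rho\ell$ and $S\le(1+\rho)\ell$. The Gibbs variational principle, tested on the Fock state $n_x\equiv m$, gives $\lambda(m-\rho)\le C$ for both $m=0$ and $m=\lfloor\rho\rfloor+1$.

Let $\boldsymbol w_x$ denote the occupations of the $R-1$ sites preceding $x$, or of all preceding sites in the block if there are fewer. The network will approximate $\prod_xP(n_x|\boldsymbol w_x)^{1/2}$. We write $d$ for total variation distance.

*Discretization.* Put $\tau=\beta/m$. On the range of $\Pi$, one Trotter step made of the above gates, with rational parameters, equals $A_\tau(\lambda)(1+\Delta)$ with $\|\Delta\|\le\tau^2R^{O(1)}$. By Hölder's inequality for Schatten norms, its $m$th power differs from $A_\beta(\lambda)$ in trace norm by at most

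$$
[(1+\|\Delta\|)^m-1]\operatorname{Tr}A_\beta(\lambda).
$$

Thus $m=R^{O(1)}$ steps give a normalized diagonal $\tilde P$ with $d(P,\tilde P)\le\gamma$.

*Counting.* We use the following theorem of Chen and Liu [14]. Let $g_1,g_2$ be log-concave polynomials in $n$ variables, of degree at most one in each variable, with nonnegative coefficients. Suppose the coefficients can be evaluated and one nonzero coefficient of each polynomial is known. Then any coefficient of $g_1g_2$ can be estimated to relative error $\eta$ with probability at least $3/4$. The running time is polynomial in $n$, $1/\eta$, and the logarithm of the largest ratio between nonzero coefficients of either polynomial.

Up to known binomial factors, an unnormalized marginal of $\tilde P$ is the trace of the Trotter circuit with some one-qubit projectors inserted. Assign variables $z_h,w_h$ to the two ends of each wire $h$. Let $g_1$ be the product of the symbols of all gates and projectors, and let $g_2=\prod_h(z_h+w_h)$. The trace is the coefficient of $\prod_hz_hw_h$ in $g_1g_2$.

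Both polynomials are homogeneous and stable, hence log-concave by (S3). Their coefficients are explicit, with ratios at most $\exp R^{O(1)}$. All marginals can therefore be estimated to any inverse-polynomial relative accuracy in time $R^{O(1)}$. Since $\langle\hat N\rangle$ increases with $\lambda$ with slope at most $\beta Q^2$, bisection also finds a $\lambda$ satisfying Eq. (2).

*Conversion to a network.* Estimate $\tilde P(\cdot|\boldsymbol w_x)$ and mix the estimate with the uniform distribution. This gives a probability vector $q_x(\cdot|\boldsymbol w_x)$ whose entries are at least $\gamma$, at distance $O(K\gamma)$ from $\tilde P(\cdot|\boldsymbol w_x)$.

There are at most $\ell(K+1)^R$ inputs. After polynomially many repetitions and taking medians, a single random seed works for all of them with probability at least $3/4$, as in Adleman's argument [20]. Fixing the seed gives Boolean circuits of size $R^{O(1)}$ that output $\ln q_x$ in binary to accuracy $\gamma$.

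The first convolution layer has filter size $R$ and encodes the input by

$$
\tanh[g(n_{x-r}-i+\tfrac12)],\qquad 0\le r<R,\quad 1\le i\le K .
$$

All later layers have filter size one and implement NAND gates by $\tanh[g(1-v-v')]$. If $v,v'$ are within $1/4$ of $\pm1$, the output is within $2e^{-g}$ of its correct value, so errors do not accumulate. A gain $g=O(\ln R)$ suffices.

Each position in a block has its own channels, which depend only on sites in that block. At each site, the readout selects the channels for its position modulo $\ell$ and sums their output bits to $\frac12\ln q_x+O(\gamma)$, up to a constant.

Consequently, before the total particle number is fixed, $|\psi|^2$ is a product of copies of one block distribution $\nu$, with at most one incomplete block. Moreover,

$$
\nu(\boldsymbol n)\ge(\gamma/2)^\ell,\qquad d(P,\nu)\le\sum_x\epsilon_x+CQ\gamma, \tag{3}
$$

where

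$$
\epsilon_x=\mathbb E_P\,d\big(P(\cdot|n_1,\dots,n_{x-1}),\,P(\cdot|\boldsymbol w_x)\big).
$$

The distance bound follows by coupling the sites one at a time and using $\mathbb E_P\,d(P(\cdot|\boldsymbol w_x),\tilde P(\cdot|\boldsymbol w_x))\le2d(P,\tilde P)$.

## 3. Results

### 3.1 Error bounds

**Theorem 1.** Fix $0<U\le\infty$ and $\rho,\mu$ as in Sec. 2.2. There are an absolute constant $c$ and a constant $C=C(U,\mu,\rho)$ with the following property. For every $R\ge C$, there is a convolutional network with receptive field $R$, cutoff at most $R^4$, and at most $R^c$ independent weights such that

$$
\frac{E_\psi(M,N)-E_0(M,N)}{M}\le\Omega\!\left(\frac{C\ln^2R}{R}\right)+\frac C{R^2} \tag{4}
$$

for all $M\ge R^c$ and all $N$ with $|N-\rho M|\le MR^{-c}$. The weights are independent of $M$ and $N$, and can be computed in randomized time polynomial in $R$.

Define the compressibility by $\kappa=\limsup_{\delta\to0}\Omega(\delta)/\delta^2$, which equals $d\rho/d\mu$ wherever that derivative exists. If $\kappa<\infty$, the right-hand side of Eq. (4) is at most

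$$
C(1+\kappa)\,\frac{\ln^4R}{R^2}
$$

for large $R$. A convex function is twice differentiable almost everywhere, so $\kappa$ is finite for almost every $\mu$, at every $U$. For $U=\infty$, we have $\rho=\pi^{-1}\arccos(-\mu/2)$, and $\kappa$ is finite for all $0<\rho<1$.

**Theorem 2.** Let $U=\infty$ and $0<\rho<1$. There is a constant $c_\rho>0$ such that, for every $R$ and every sequence of wave functions of the form (1) with arbitrary complex $f_x$,

$$
\liminf_{M\to\infty,\ N/M\to\rho}\frac{E_\psi(M,N)-E_0(M,N)}M\ge\frac{c_\rho}{R^2}.
$$

We prove Theorem 1 in Secs. 3.2–3.4 and Theorem 2 in Sec. 3.5.

### 3.2 Energy of the thermal state

We first bound a trace by two largest eigenvalues.

**Lemma 2.** For $A=A_\tau(\mu)$,

$$
\operatorname{Tr}A^2\le \exp(4)\,\|AQ^{2\hat N}\|\,\|AQ^{-2\hat N}\|.
$$

*Proof.* Let $S^-=\sum_i\sigma_i^-$, summed over all $Q$ qubits, and put $B=e^{S^-}Ae^{S^-}$. The gate $e^{\sigma^-}$ has the stable symbol $z+w+1$. The gate $\xi+\sigma^+$ has symbol $\xi z+\xi w+zw$, which is stable in all three variables. Therefore

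$$
F(\boldsymbol\xi,\boldsymbol\eta)=\operatorname{Tr}\Big[B\bigotimes_i(\xi_i+\sigma_i^+)\;B\bigotimes_j(\eta_j+\sigma_j^+)\Big]
$$

is stable. It has nonnegative coefficients and degree at most one in each variable.

By (S2), $\partial_{\xi_i}\partial_{\eta_j}\ln F\le0$ on the positive orthant. Set all $\xi_i=s$ and all $\eta_j=t$, and integrate to obtain

$$
F(s,t)F(0,0)\le F(s,0)F(0,t).
$$

Divide by $(st)^Q$ and let $s,t\to\infty$. With $|\mathbf0\rangle$ and $|\mathbf1\rangle$ the empty and full states, we find

$$
\operatorname{Tr}B^2\,\langle\mathbf0|B|\mathbf1\rangle^2\le\langle\mathbf0|B^2|\mathbf1\rangle^2 .
$$

Since $A$ conserves $\hat N$ and $S^-$ lowers it, $\operatorname{Tr}B^2=\operatorname{Tr}A^2$. For the unnormalized vector $|+\rangle=(|0\rangle+|1\rangle)^{\otimes Q}$, we have $e^{S^-}|\mathbf1\rangle=|+\rangle$ and $\langle\mathbf0|e^{S^-}=\langle+|$. Hence

$$
\operatorname{Tr}A^2\,\langle+|A|+\rangle^2\le\langle+|Ae^{2S^-}A|+\rangle^2. \tag{5}
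$$

Now $e^{2S^-}=Q^{-\hat N}e^{2S^-/Q}Q^{\hat N}$ and $\|S^-\|\le Q$. The right-hand side of Eq. (5) is thus at most

$$
\exp(4)\,\big\|Q^{-\hat N}A|+\rangle\big\|^2\,\big\|Q^{\hat N}A|+\rangle\big\|^2 .
$$

Finally, $A$ is positive semidefinite and commutes with $\hat N$, so

$$
\big\|Q^{\pm\hat N}A|+\rangle\big\|^2\le\|AQ^{\pm2\hat N}\|\,\langle+|A|+\rangle .
$$

Dividing by $\langle+|A|+\rangle^2>0$ proves the lemma. ∎

**Lemma 3.** With $\delta=8\ln Q/\beta$,

$$
u\le\ell e+\tfrac12\ell\,\Omega(\delta)+C .
$$

*Proof.* Take $\tau=\beta/4$ in Lemma 2. The factors $Q^{\pm2\hat N}$ shift the chemical potential by $\pm\delta$. By Lemma 1(a),

$$
\ln\operatorname{Tr}A_{\beta/2}(\mu)\le4+\frac{\beta\ell}4\,[2p(\mu)+\Omega(\delta)].
$$

The Gibbs variational principle bounds the left-hand side from below by $S-\frac\beta2(u-\mu\langle\hat N\rangle)$. Using Eq. (2), we obtain

$$
S/\beta\le\tfrac12(u-\ell e)+\tfrac14\ell\,\Omega(\delta)+C. \tag{6}
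$$

On the other hand, $\omega$ minimizes the free energy at $(\beta,\lambda)$. Lemma 1(b) gives

$$
u-\lambda\langle\hat N\rangle-S/\beta\le E_B(\lambda)\le-\ell p(\lambda)+C.
$$

Since $p(\lambda)\ge p(\mu)+\rho(\lambda-\mu)$, it follows that $u-\ell e\le S/\beta+C$. Substituting Eq. (6) proves the claim. ∎

### 3.3 Range of conditional correlations

We next bound the effect of discarding distant occupations by the one-body density matrix.

**Lemma 4.** $\displaystyle\epsilon_x\le K\sum_{y\le x-R}\langle b_y^\dagger b_x\rangle$.

*Proof.* Order the qubits site by site and take $i<j$. In $\omega$, trace out the qubits outside $[i,j]$, and fix both the input and output of the qubits strictly between $i$ and $j$ to a pattern $s$. The remaining two-qubit operator is stable, real symmetric, and number conserving. Its symbol is

$$
d_{11}z_iz_j+d_{10}z_iw_j+d_{01}z_jw_i+d_{00}w_iw_j+h(z_iw_i+z_jw_j).
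$$

Here $d_{ab}$ is the joint probability of $s$ and the values $a,b$. The off-diagonal element $h=h(s)$ is nonnegative, and $\sum_sh(s)=\langle\sigma_i^+\sigma_j^-\rangle$.

Applied to $z_i,z_j$, (S2) gives

$$
(d_{10}w_j+hw_i)(d_{01}w_i+hw_j)\ge d_{00}d_{11}w_iw_j
$$

for all real $w_i,w_j$. The discriminant condition is

$$
|d_{01}d_{10}+h^2-d_{00}d_{11}|\le2h\sqrt{d_{01}d_{10}},
$$

which implies

$$
\big|\sqrt{d_{00}d_{11}}-\sqrt{d_{01}d_{10}}\big|\le h. \tag{7}
$$

Put $D=\sum_{a,b}d_{ab}$. Consider the expected total variation change in the conditional law of qubit $j$ when qubit $i$ is removed from the conditioning. The pattern $s$ contributes $2|d_{00}d_{11}-d_{01}d_{10}|/D$. This is at most $h$, by Eq. (7) and $\sqrt{d_{00}d_{11}}+\sqrt{d_{01}d_{10}}\le D/2$. The total change is therefore at most $\langle\sigma_i^+\sigma_j^-\rangle$.

Remove the qubits in sites $y\le x-R$ one at a time, starting from the left, and sum over the $K$ qubits $j$ of site $x$. Given the occupations, the qubit patterns at different sites are independent and uniform. Conditioning on the patterns of whole sites is thus equivalent to conditioning on their occupations. The lemma follows from

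$$
\sum_{i\in y,\,j\in x}\sigma_i^+\sigma_j^-=Kb_y^\dagger b_x.\qquad∎
$$

The next estimate uses the complex gauge transformation of McBryan and Spencer [21], in the quantum form of Koma and Tasaki [22].

**Lemma 5.** There is a constant $1\le m_0\le C$, independent of $\beta\ge1$, such that

$$
\langle b_y^\dagger b_x\rangle\le K\exp\!\left(-\frac{|x-y|}{8m_0\beta}\right).
$$

*Proof.* We first show that $\langle b_x^\dagger b_x\rangle\le m_0$ in the Gibbs state of any Hamiltonian $H'$ obtained from $H_B-\lambda\hat N$ by choosing the hopping coefficients in $[0,2]$. This is trivial for $K=1$.

Otherwise, expand in eigenstates of $H'$ and use $e^{-t}\ge1-t$ to obtain

$$
\beta\langle b_x^\dagger[H',b_x]\rangle\ge\langle b_x^\dagger b_x\rangle-\langle b_xb_x^\dagger\rangle\ge-1.
$$

Choose $x$ to maximize $m=\langle b_x^\dagger b_x\rangle$. The hopping terms contribute at most $4m$ to $\langle b_x^\dagger[H',b_x]\rangle$, by Cauchy–Schwarz and $\|[b,b^\dagger]\|\le1$. The on-site terms contribute $-\langle b_x^\dagger b_x[U(n_x-1)-\lambda]\rangle$. Since $b^\dagger b\le n$ and both operators are diagonal,

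$$
U(m^2-m)\le(|\lambda|+4)m+1,
$$

which gives the bound $m_0$.

Now let $r=x-y>0$ and $0<\alpha\le1$. Conjugate by $\exp(\sum_z\theta_zn_z)$, where $\theta_z$ increases by $\alpha$ across each bond between $y$ and $x$ and is constant elsewhere. The observable acquires a factor $e^{-\alpha r}$. The Hermitian part $H'$ of the transformed Hamiltonian has hopping coefficient $\cosh\alpha\le2$ on these $r$ bonds.

By the Trotter formula and Hölder's inequality, the trace norm of the transformed Gibbs operator is at most $\operatorname{Tr}e^{-\beta H'}$. The Peierls–Bogoliubov inequality and the density bound give

$$
\frac{\operatorname{Tr}e^{-\beta H'}}{\operatorname{Tr}A_\beta(\lambda)}\le\exp[2m_0\beta r(\cosh\alpha-1)]\le\exp(2m_0\beta r\alpha^2).
$$

As $\|b_y^\dagger b_x\|\le K$, choosing $\alpha=1/(4m_0\beta)$ proves the lemma. ∎

Lemmas 4 and 5 give $\sum_x\epsilon_x\le Q^2e^{-R/(8m_0\beta)}$. We fix $C_1=8m_0(c_1+12)$, so that this is at most $\gamma$. Equation (3) becomes

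$$
d(P,\nu)\le CQ\gamma. \tag{8}
$$

### 3.4 Energy of the network

Positivity of $\omega$ gives $|\langle\boldsymbol n|\omega|\boldsymbol n'\rangle|\le\sqrt{P(\boldsymbol n)P(\boldsymbol n')}$. The off-diagonal elements of $H_B$ are nonpositive, so $\langle\sqrt P|H_B|\sqrt P\rangle\le u$. Also, $\|\sqrt P-\sqrt\nu\|^2\le2d(P,\nu)$. By Eq. (8), for $c_1$ large enough,

$$
\langle\sqrt\nu|H_B|\sqrt\nu\rangle\le u+C\Lambda\sqrt{Q\gamma}\le u+1. \tag{9}
$$

It remains to fix the total particle number. Let $k=\lfloor M/\ell\rfloor$, and let $N_1,\dots,N_k$ be the particle numbers of the complete blocks. Under the product distribution they are independent, with mean

$$
\bar N=\rho\ell+O(Q^2\gamma)\in[1,Q-1].
$$

Let $\mathcal E(m)$ be the expectation of $H_B$ in the normalized $m$-particle component of $\sqrt\nu$. Then $|\mathcal E(m)|\le\Lambda$, and $\mathbb E\,\mathcal E(N_1)$ is the left-hand side of Eq. (9).

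Let $\mathcal A$ be the event that the total particle number is $N$. Since $\psi\ge0$, hopping between blocks has nonpositive expectation. The incomplete block contributes at most $\Lambda$. The comparison in Sec. 2.2 therefore gives

$$
E_\psi(M,N)\le k\,\mathbb E[\mathcal E(N_1)\mid\mathcal A]+\Lambda. \tag{10}
$$

To bound the probability of $\mathcal A$, reserve

$$
j=\big\lceil|N-k\bar N|+3Q\sqrt k\,\big\rceil
$$

complete blocks. The hypotheses on $M$ and $N$ imply $j/k=O(Q^2\gamma+\ell QR^{-c/2})$, and in particular $j\le k$.

With probability at least $1/2$, the particle number in all the other blocks lies within $3Q\sqrt k$ of $(k-j)\bar N$. The number still required then lies in $[j\bar N-j,\,j\bar N+j]\subset[0,jQ]$. The reserved blocks supply exactly this number with probability at least $(\gamma/2)^{\ell j}$, by Eq. (3). Thus

$$
\Pr(\mathcal A)\ge\tfrac12(\gamma/2)^{\ell j}.
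$$

The conditioned distribution has relative entropy $-\ln\Pr(\mathcal A)$ with respect to the product distribution. By superadditivity and symmetry among the complete blocks, the marginal of $N_1$ has relative entropy at most $1/k$ times this amount. Pinsker's inequality yields

$$
\big|\mathbb E[\mathcal E(N_1)\mid\mathcal A]-\mathbb E\,\mathcal E(N_1)\big|
\le\Lambda\sqrt{\frac{2\ln2+2\ell j\ln(2/\gamma)}k}\le1,
$$

when $c_1$ and then $c$ are sufficiently large absolute constants.

Combining Eqs. (9) and (10) with Lemma 3 gives

$$
E_\psi(M,N)/M\le e+\tfrac12\Omega(\delta)+C/R^2 .
$$

Lemma 1(c) gives $E_0(M,N)/M\ge e-C/R^2$. Finally, $\delta=8\ln Q/\beta\le C\ln^2R/R$. This proves Theorem 1. ∎

### 3.5 Lower bound

We now prove Theorem 2. Replacing $\psi$ by $|\psi|$ preserves the form (1) and cannot increase the energy. We may therefore assume that $\psi$ is real and normalized in the $N$-particle sector. Let $\varepsilon$ be its excess energy per site.

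The Jordan–Wigner transformation gives free fermions $c_x$ with dispersion $-2\cos k$. The boundary condition is periodic for odd $N$ and antiperiodic for even $N$. The ground state fills the momenta $|k|<k_F=\pi N/M$. Its one-particle projector $\Pi_F$ has kernel

$$
\Pi_F(x,y)=\frac{\sin k_F(x-y)}{M\sin[\pi(x-y)/M]}.
$$

Fix a nonzero smooth function $0\le\chi\le1$ supported in $[0,1]$, and define

$$
\phi_1(x)=R^{-1/2}\chi(x/R)\cos k_Fx,\qquad \phi_2(x)=R^{-1/2}\chi(x/R)\sin k_Fx.
$$

Define $\phi'_1,\phi'_2$ in the same way with $\chi(x/R-2)$. Writing $c(\phi)=\sum_x\phi(x)c_x$, put

$$
O=c^\dagger(\phi_1)c(\phi_2)-c^\dagger(\phi_2)c(\phi_1),
$$

and define $O'$ from the primed vectors. In the occupation basis, $O$ and $O'$ are real, antisymmetric, and number conserving. They act on two intervals more than $R$ sites apart.

*Expectation in the network state.* No term of Eq. (1) involves both intervals. Fix the occupations outside the intervals and the particle number within each interval. The wave function then factorizes into two real vectors. A real antisymmetric operator has zero expectation in a real vector, so

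$$
\langle OO'\rangle_\psi=0. \tag{11}
$$

The same holds for every simultaneous translate of the four vectors that avoids the Jordan–Wigner boundary.

*Expectation in the ground state.* Wick's theorem gives $\langle OO'\rangle_0=2\det\Gamma$, where $\Gamma_{ab}=\langle\phi_a,\Pi_F\phi'_b\rangle$. Let $M\to\infty$ and then $R\to\infty$. Terms oscillating with wave number $2k_F$ vanish by summation by parts, because $0<\rho<1$. Hence

$$
\Gamma\to\frac I4\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
I=\int_0^1\!\!\int_0^1\frac{\chi(s)\chi(t)}{\pi(2+t-s)}\,ds\,dt>0.
$$

For $R\ge R_0(\rho)$ and sufficiently large $M$, it follows that

$$
\langle OO'\rangle_0\ge I^2/16. \tag{12}
$$

*Comparison.* Let $\zeta_k\in[0,1]$ be the occupation of mode $k$ in $\psi$ outside the Fermi sea, and the hole occupation inside it. Since the particle number is fixed,

$$
\varepsilon=\frac2M\sum_k|\cos k-\cos k_F|\,\zeta_k .
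$$

The coefficient of $\zeta_k$ grows at least linearly with the distance from $\pm k_F$. Splitting the sum at distance $\sqrt\varepsilon+1/M$ gives

$$
M^{-1}\sum_k\zeta_k\le C(\sqrt\varepsilon+1/M).
$$

For each of the four vectors $\phi$, both $c((1-\Pi_F)\phi)$ and $c^\dagger(\Pi_F\phi)$ annihilate the ground state. The average over translations of

$$
\|c((1-\Pi_F)\phi)\psi\|^2+\|c^\dagger(\Pi_F\phi)\psi\|^2
$$

equals $\sum_k|\hat\phi(k)|^2\zeta_k$, where the normalized Fourier transform satisfies $|\hat\phi(k)|^2\le R/M$. For large $M$, at least half of the translations avoid the boundary. For one of these, all eight norms are at most a number $\theta$ with

$$
\theta^2\le CR(\sqrt\varepsilon+1/M).
$$

Expand the translated product $OO'$ in these annihilators and their adjoints, and put it in normal order. The constant term is $\langle OO'\rangle_0$. Each of the boundedly many other terms has an annihilator on the right or a creator on the left, and all its factors have norm at most one. Therefore

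$$
|\langle OO'\rangle_\psi-\langle OO'\rangle_0|\le C\theta.
$$

Equations (11) and (12) force $\theta$ to exceed a positive constant, which gives $\liminf\varepsilon\ge c_\rho/R^2$. The class (1) grows with $R$, so decreasing $c_\rho$ also covers $R<R_0$. ∎

## 4. Conclusions

We have shown that convolutional networks approximate the ground-state energy per site of the Bose–Hubbard chain with error $O(\ln^4R/R^2)$ whenever the compressibility is finite. The result holds at every repulsion, including in the gapless phase, with a polynomial number of efficiently computable weights. The growth of the error with chain length observed in Ref. [3] is thus not forced by the convolutional architecture. One network also remains accurate over an extensive range of atom numbers. For hard-core bosons, no increase in depth or channel number can improve the exponent at a given receptive field.

Several questions remain. We have not proved that the compressibility is finite at every noninteger filling, and where it diverges Eq. (4) gives a weaker rate. The matching lower bound is proved only for $U=\infty$. Our bounds concern the energy per site, not the fidelity of the whole state. The polynomial degrees are large, and the weights come from an explicit construction, so we make no claim about the convergence of gradient-based training. Finally, Lemma 5 uses one dimension, and an extension to higher dimensions would need another way to shorten the conditional correlations.
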